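\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mon}{\mathbf m}
\newcommand{\Sec}{\mathbb{S}ec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
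\numberwithin{equation}{section}

\begin{document}

\title{Complete tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the blow-up construction of complete collineations and quadrics of a given rank from matrices to all representations of connected reductive groups. For partially symmetric tensors of any order and any multilinear rank we compute the nef cone of the resulting variety, prove that nef divisors are base point free, and decide when the effective cone is generated by boundary and Schubert divisors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We attach to every representation of a connected reductive group a collection of smooth projective varieties with simple normal crossing boundary, and we study their divisors when the representation is a space of tensors. This extends to tensors of any order a theorem of A. Casarotti, E. Corniani and A. Massarenti on matrices \cite[Theorem 1.1]{CCM21}.

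Complete quadrics and collineations were realized as iterated blow-ups by I. Vainsencher \cite{Va82}, \cite{Va84}. For their group theoretic and birational properties see \cite{DP83}, \cite{Th99}, \cite{LH15}, \cite{Ma20}, \cite{FW24}. The space $\mathcal C(n,m,h)$ of \cite{CCM21} is the blow-up of the secant variety $\Sec_h(\P^n\times\P^m)$ along the strict transforms of the smaller secant varieties. It is shown there that $\mathcal C(n,m,h)$ and its symmetric analogue $\mathcal Q(n,h)$ are wonderful, and their Picard ranks, nef cones and effective cones are computed.

With three factors the secant varieties no longer provide enough centers. For $n\geq 2$ the variety $\Sec_2(\P^1\times\P^1\times\P^n)$ consists of the $4\times(n+1)$ matrices of rank at most two. It is singular along $\P^3\times\P^n$, so blowing up the Segre variety does not resolve it. We use the following notion of rank instead.

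Let $V$ be a finite dimensional representation of a connected reductive group $G$. A \textit{flat} of $V$ is the eigenspace of largest weight of a one-parameter subgroup of $G$. Each non-zero vector lies in a smallest flat, its \textit{support}. A flat $W$ has a parabolic stabilizer $P_W$ and sweeps out a projective variety $Y_W=G\cdot\P(W)$. We call the $Y_W$, which are finite in number, the \textit{rank varieties} of $V$. For general, symmetric and skew-symmetric matrices they are the secant varieties of the closed orbit. The following is Theorem \ref{smooth}.

\begin{thm}\label{A}
Let $Y$ be a rank variety of any representation $V$ of $G$. Let $\cX(Y)$ be the blow-up of $Y$ along the strict transforms of the rank varieties $Y_1,\dots,Y_s$ properly contained in $Y$, in order of increasing dimension. Then all the centers are smooth, $\cX(Y)$ is smooth, and the divisors $E_1,\dots,E_s$ over the centers are smooth, irreducible and cross normally. If $W$ is the support of a general point of $Y$, the Picard rank is
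$$\rho(\cX(Y))=\rho(G/P_W)+s+1-\delta,$$
where $\delta$ is the number of irreducible hypersurfaces of $\P(W)$ all of whose points have support smaller than $W$.
\end{thm}

Now let $V=S^{d_1}A_1\otimes\dots\otimes S^{d_k}A_k$ be the ambient space of a Segre--Veronese variety, with $\dim A_i=n_i$ and $d=\sum d_i\geq 2$, and let $G=\prod GL(A_i)$. The rank varieties are the subspace varieties $Y_h$ of tensors of multilinear rank at most $h=(h_1,\dots,h_k)$. For a vector $r$ of positive integers put
$$c_i(r)=\binom{r_i+d_i-2}{d_i-1}\prod_{l\neq i}\binom{r_l+d_l-1}{d_l}.$$
We say that $r$ is \textit{admissible} if $r_i\leq c_i(r)$ for all $i$, and \textit{square} if moreover equality holds for some $i$. For admissible $h\leq(n_1,\dots,n_k)$ we call $\cT(h)=\cX(Y_h)$ the space of \textit{complete tensors of rank $h$}. An index with $h_i=1$ only contributes a direct factor $\P(A_i)$, so we assume $h_i\geq 2$ for all $i$.

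Let $\cP$ be the set of admissible $r\leq h$, let $\cP_0=\cP\cup\{0\}$, and let $I=\{i: h_i<n_i\}$. On $\cT(h)$ we have the hyperplane class $H$, boundary divisors $E_r$ for $r\in\cP\setminus\{h\}$, and the pull-backs $H_i$ of the Schubert divisors of $\Gr(h_i,A_i)$ for $i\in I$. Proposition \ref{pic} and Theorems \ref{nef}, \ref{eff} give the following.

\begin{thm}\label{B}
Every divisor class on $\cT(h)$ can be written uniquely as
$$D(f,b)=f(h)H-\sum_{r<h}\big(f(h)-f(r)\big)E_r+\sum_{i\in I}b_iH_i,$$
where $b\in\Z^I$ and $f:\cP_0\to\Z$ satisfies $f(0)=0$, and also $f(h^-)=f(h)$ if $h$ is square. Here $h^-$ is the largest element of $\cP\setminus\{h\}$. Moreover:
\begin{enumerate}
\item $D(f,b)$ is nef if and only if it is base point free, if and only if
\begin{equation}\label{N}
f(r')-f(r)\geq f(t')-f(t)\quad\text{whenever } r\leq t,\ \ 0\leq t'-t\leq r'-r\leq(1,\dots,1),
\end{equation}
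with $r,r',t,t'\in\cP_0$, and $b_i+\mu_i(f)\geq 0$ for all $i\in I$. The linear form $\mu_i$ is given in \eqref{mu}. For $d_i=1$ it is $f(h)-f(r)$, where $r$ is the largest element of $\cP$ with $r_i<h_i$.
\item $\Eff(\cT(h))$ is generated by the $E_r$ and the $H_i$ if and only if $h$ is square.
\end{enumerate}
\end{thm}

For $d=2$ every admissible $h$ is square, and we recover the cones of $\mathcal C(n,m,h)$ and $\mathcal Q(n,h)$; see Remark \ref{examples}. For $d\geq 3$ the variety $\cT(h)$ is never spherical, hence never wonderful (Remark \ref{spherical}), and the theory of colors used in \cite{CCM21} does not apply. We construct sections as products of minors of flattenings. The exponents come from a variant of J. Edmonds' greedy algorithm for submodular functions \cite{Ed70}.

Theorem \ref{A} rests on the theory of conical stratifications of R. MacPherson and C. Procesi \cite{MP98}, whose relevance for matrices is noted in \cite{CCM21}. Our contribution is that supports always give such a stratification. The equations and singularities of subspace varieties are studied in \cite{LW07}, \cite{GHL24}, and the possible multilinear ranks in \cite{CK11}. These varieties have a standard desingularization by a projective bundle \cite{LW07}, in which the tensors of smaller rank do not in general form a normal crossing divisor. Other desingularizations and partial desingularizations of varieties of tensors appear in \cite{CDD25}, \cite{JJ26}.

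Two questions remain open. We compute nef cones for Segre--Veronese varieties, and not for all the representations in Theorem \ref{A}. We also do not determine $\Eff(\cT(h))$ when $h$ is not square. Remark \ref{wild} shows that divisors of a different kind are needed there.

\subsection*{Organization of the paper}
The ground field is $\C$, and $\P(V)$ is the space of lines in $V$. Neighborhoods and local coordinates are analytic. In Section \ref{sec2} we prove Theorem \ref{A} and give explicit charts on $\cT(h)$. In Section \ref{sec3} we study the Picard group, the nef cone and the effective cone of $\cT(h)$.

\section{Complete rank $h$ tensors}\label{sec2}

\subsection{Conical stratifications}
The ideas of this subsection come from \cite{MP98}. We include proofs because we will need the local description of the blow-up.

\begin{Definition}
Let $M=\bigsqcup M_a$ be a finite partition of a complex manifold, and $D$ a possibly empty reduced divisor with smooth components. They are \textit{conical} if each $x\in M$ has a neighborhood identified with a neighborhood of $x=0$ in a product of vector spaces $S\times N$ in which:
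\begin{itemize}
\item[-] each $M_a$ is $S\times C_a$, with $C_a\subset N$ stable under $\C^*$, and the piece containing $x$ is $S\times\{0\}$;
\item[-] $D$ is the product of $N$ and a union of coordinate hyperplanes of $S$.
\end{itemize}
\end{Definition}

In particular the pieces are submanifolds, on which $D$ cuts simple normal crossing divisors.

\begin{Lemma}\label{trans}
If $D=\emptyset$, a submanifold $M'\subset M$ transversal to all the pieces inherits a conical partition.
\end{Lemma}
\begin{proof}
In a chart at $x\in M'$ the projection $M'\to N$ is a submersion at $x$. So it is locally a projection $S'\times N\to N$.
\end{proof}

By a \textit{stratification} of a variety we mean a finite partition into irreducible locally closed subsets $M_a$ whose closures $Y_a$ are unions of strata. We write $b<a$ if $Y_b\subsetneq Y_a$.

\begin{Proposition}\label{blow}
Let $M$ be a smooth variety with a stratification which is conical together with $D$. Let $\widetilde M$ be the blow-up of a closed stratum $M_c\neq M$, with exceptional divisor $E$. Then the strict transforms $\widetilde Y_a$, for $a\neq c$, are the closures of the strata of a stratification of $\widetilde M$ which is conical together with $\widetilde D+E$.
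\end{Proposition}
\begin{proof}
Put $\widetilde M_a=\widetilde Y_a\setminus\bigcup_{b<a}\widetilde Y_b$, where $\widetilde Y_c=\emptyset$. Over a chart at a point of $M_c$, the blow-up is open in $S\times \mathrm{Bl}_0N$. Let $q:\mathrm{Bl}_0N\to\P(N)$ be the line bundle projection. Since $Y_a$ is the product of $S$ and the closed cone $\bigcup_{b\leq a}C_b$, we get
\begin{equation}\label{newstrata}
\widetilde M_a=S\times q^{-1}\P(C_a).
\end{equation}
So the $\widetilde M_a$ form a stratification. Locally $\widetilde M$ is $S\times\C\times\P(N)$, with $E$ defined by the middle coordinate. It remains to see that the $\P(C_a)$ form a conical partition of $\P(N)$.

Represent a point of $\P(N)$ by a small vector $n$, and take an affine hyperplane $N'\subset N$ through $n$ which misses the origin. Near $(0,n)$ the submanifold $\{0\}\times N'$ is transversal to the strata of $M$, because these contain the directions of $S$ and the radial direction. As $N'$ is a chart of $\P(N)$, Lemma \ref{trans} applies.
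\end{proof}

\subsection{Flats and supports}
The flat $W$ defined by a one-parameter subgroup $\lambda$ is stable under the parabolic subgroup $P(\lambda)$ whose Lie algebra is the sum of the non-negative weight spaces. The unipotent radical of $P(\lambda)$ acts trivially on $W$. Hence $P_W$ is parabolic and its unipotent radical acts trivially on $W$ as well.

If $\lambda$ lies in a given maximal torus, then $W$ is the sum $V_\Phi$ of the weight spaces belonging to a face $\Phi$ of the weight polytope. So the flats form finitely many $G$-orbits, each of which is a projective variety.

\begin{Lemma}\label{flats}
A non-zero intersection of two flats is a flat. If $W\subset W'$ are flats, then $P_W\cap P_{W'}$ contains a Borel subgroup, and the conjugates of $W'$ containing $W$ form a single $P_W$-orbit.
\end{Lemma}
\begin{proof}
Let $W,W'$ be defined by $\lambda,\lambda'$. The groups $P(\lambda)$ and $P(\lambda')$ share a maximal torus. Conjugating inside these groups, which does not change the flats, we move $\lambda$ and $\lambda'$ into this torus. Then $W\cap W'=V_\Phi\cap V_{\Phi'}=V_{\Phi\cap\Phi'}$.

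If $W\subset W'$ and $c\gg0$, then $c\lambda'+\lambda$ defines $W$ and $P(c\lambda'+\lambda)\subset P(\lambda')$. This gives the Borel subgroup. The last claim follows because the Borel subgroups of $P_W$ are conjugate in $P_W$, and each of them fixes exactly one point of $G/P_{W'}$.
\end{proof}

Thus supports exist. We partition $\P(V)$ according to the conjugacy class of the support. Each $Y_W$ is irreducible and is a union of pieces. The piece with support conjugate to $W$ is the open subset $Y_W\setminus\bigcup_{W'\subsetneq W}Y_{W'}$ of $Y_W$. So the non-empty pieces form a stratification, and their closures are the rank varieties.

\begin{Proposition}\label{conical}
This stratification of $\P(V)$ is conical, and the charts can be chosen so that the non-empty cones $C_a$ are irreducible.
\end{Proposition}
\begin{proof}
By Lemma \ref{trans} and its proof we may work in $V\setminus\{0\}$. Fix a Hermitian product on $V$ invariant under a maximal compact subgroup of $G$. Let $\xi\mapsto\xi^*$ be the corresponding conjugate-linear involution of the Lie algebra of $G$, so that $\xi^*$ acts on $V$ as the adjoint of $\xi$. Every Borel subalgebra contains a $*$-stable Cartan subalgebra, and $*$ exchanges opposite root spaces.

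Let $v$ have support $W$. Let $\fp$ be the Lie algebra of $P_W$ and $\fu$ that of its unipotent radical. If $\xi\in\fu^*$ kills $v$, then $\exp(\C\xi)$ preserves the support of $v$, so $\xi\in\fp\cap\fu^*=0$. Therefore $\Sigma=(\fu^*v)^\perp$ has codimension $\dim\fu$, and
$$\fu^*\times\Sigma\to V,\qquad(\xi,\sigma)\mapsto\exp(\xi)\sigma$$
is a local isomorphism at $(0,v)$. Since $\fu W=0$ we have $W\subset\Sigma$. Write $\Sigma=W\oplus N$.

\textit{Claim: if $\sigma\in\Sigma$ is close to $v$, every flat containing $\sigma$ contains $W$.}

If not, there are $\sigma_j\to v$ in $\Sigma$ and flats $W_j\ni\sigma_j$ which do not contain $W$. By compactness we may assume that the $W_j$ are conjugate and converge to a flat $W'$. Then $v\in W'$, so $W\subset W'$. Consider
$$Z=\{(W'',\sigma): W''\in G\cdot W',\ \sigma\in W''\}\supset Z_\Sigma=\{\sigma\in\Sigma\}\supset Z'=\{\sigma\in\Sigma,\ W\subset W''\}.$$
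The equivariant map $Z\to V$ is transversal to $\Sigma$ at $(W',v)$. So $Z_\Sigma$ is smooth of dimension $\dim Z-\dim\fu$ at this point.

Let $W''\supset W$ be conjugate to $W'$, with Lie algebras $\fp''\supset\fu''$. By Lemma \ref{flats}, $\fp$ and $\fp''$ share a Borel subalgebra. Hence
$$\fu^*=(\fu^*\cap\fp'')\oplus(\fu^*\cap\fu''^*),\qquad \fu''^*=(\fu''^*\cap\fp)\oplus(\fu^*\cap\fu''^*).$$
Put $c=\dim(\fu^*\cap\fu''^*)$. The second equality gives $\dim P_W\cdot W''=\dim\fu''-c$. The first summand of $\fu^*$ maps $v$ into $W''$, and the second maps it into $W''^\perp$. So $\dim(W''\cap\Sigma)=\dim W''-\dim\fu+c$. It follows that $Z'$ is a vector bundle over $P_W\cdot W'$, of total dimension
$$\dim\fu''+\dim W''-\dim\fu=\dim Z-\dim\fu.$$
Thus $Z'$ contains a neighborhood of $(W',v)$ in $Z_\Sigma$. This contradicts $(W_j,\sigma_j)\notin Z'$ and proves the claim.

By the claim, for $w\in W$ close to $v$ and $n\in N$ small, the support of $w+n$ is the smallest flat containing $W$ and $n$. This flat does not depend on $w$, is unchanged by rescaling $n$, and is conjugate to $W$ only if $n=0$. We obtain a conical chart with $S=\fu^*\times W$. The cone corresponding to the class of a flat $W'\supset W$ is Zariski open in the union of the spaces $W''\cap N$, for $W''\in P_W\cdot W'$. This union is the image of $Z'$ in $N$, so it is irreducible.
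\end{proof}

\begin{thm}\label{smooth}
In the notation of Theorem \ref{A}, the centers and $\cX(Y)$ are smooth, $E_1,\dots,E_s$ are smooth prime divisors with normal crossings, and $\rho(\cX(Y))=\rho(G/P_W)+s+1-\delta$.
\end{thm}
\begin{proof}
Perform the blow-ups on $\P(V)$, so that $\cX(Y)$ is the strict transform of $Y=Y_a$. By Propositions \ref{blow} and \ref{conical}, each center is a closed stratum of a conical stratification, since the smaller strata in it have already been blown up. The same holds for $\cX(Y)$ at the end. This proves smoothness and normal crossings.

By \eqref{newstrata}, the dense open subset of $E_b$ obtained by removing the other boundary divisors is a locally trivial bundle over $M_b$ with fiber $\P(C_a)$. Hence $E_b$ is irreducible.

The complement of the boundary is the stratum $M_a$. It is also an open subset of the projective bundle $G\times^{P_W}\P(W)$, whose complement contains exactly $\delta$ prime divisors. If a smooth compactification $X$ of $M_a$ has $e$ boundary divisors, there is an exact sequence
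$$0\to\mathcal O(M_a)^*/\C^*\to\Z^e\to\Pic(X)\to\Pic(M_a)\to0.$$
Comparing the two compactifications gives the Picard rank.
\end{proof}

\subsection{Local coordinates on complete tensors}
From now on $V=V(A)=\bigotimes S^{d_i}A_i$ and $G=\prod GL(A_i)$. We view tensors as multihomogeneous polynomials in bases $a_{i,1},\dots,a_{i,n_i}$ of the $A_i$. Let $V_i(A)$ be the space obtained by lowering $d_i$ by one. The $i$-th \textit{flattening} of $v$ is
$$\varphi_i(v):A_i^*\to V_i(A),\qquad\xi\mapsto\partial_\xi v.$$
The spaces $U_i(v)=(\ker\varphi_i(v))^\perp$ form the smallest tuple $U(v)$ of subspaces with $v\in V(U(v))$. Their dimensions form the multilinear rank $\rk v$. The flats are the spaces $V(U)$, so the strata are the level sets of $\rk$.

We write $e_i$ for the unit vectors, $e_J=\sum_{i\in J}e_i$ and $\one=(1,\dots,1)$. If $\dim U=r$, then $\dim V_i(U)=c_i(r)$, and a general element of $V(U)$ has rank $r^\circ$, where $r_i^\circ=\min(r_i,c_i(r))$. Indeed, for $d_i=1$ its $i$-th flattening is a general matrix, and for $d_i\geq2$ one can test with $\sum_pa_{i,p}^{d_i}$ times a monomial. So the ranks which occur are the admissible ones; compare \cite{CK11}. For admissible $r,t$, the vector $r\wedge t=\min(r,t)^\circ$ is the largest admissible vector below both.

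\begin{Lemma}\label{poset}
If $r$ is admissible and $|J|\geq2$, then $r+e_J$ is admissible. Any admissible $r<t$ are joined by a chain of admissible vectors with steps at most $\one$.
\end{Lemma}
\begin{proof}
The function $c_i$ is non-decreasing, and strictly increasing in each coordinate other than the $i$-th. This gives the first claim. For the second, let $J=\{i:r_i<t_i\}$. It suffices to show that $r+e_J$ is admissible, and only the case $J=\{i\}$ is left. The $i$-th inequality is automatic if $d_i\geq2$. If $d_i=1$, then $r_i+1\leq t_i\leq c_i(t)=c_i(r+e_i)$.
\end{proof}

We need slices that can be iterated. A \textit{space of forms} in the variables $A$ is a finite sum $L(A)=\bigoplus_{\alpha\neq0}M_\alpha\otimes S^{\alpha_1}A_1\otimes\dots\otimes S^{\alpha_k}A_k$, where the $M_\alpha$ are vector spaces of coefficients. We define $L_i(A)$, $\varphi_i$, $U(v)$ and $\rk v$ as before.

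Let $0\neq v\in L(A)$ and $U=U(v)$. Choose splittings $A_i=U_i\oplus A_i'$ and $L_i(U)=\operatorname{im}\varphi_i(v)\oplus Q_i$. The \textit{slice} at $v$ is the sum $N\subset L(A)$ of the spaces $A_i'\cdot Q_i$ and of all terms of degree at least two in $A'$. It is a space of forms in the variables $A'$, and ranks of its elements are taken in this sense. Let $\Gamma=\prod\Hom(U_i,A_i')$, viewed as a unipotent subgroup of $\prod GL(A_i)$.

\begin{Lemma}\label{slice}
The map $\Gamma\times L(U)\times N\to L(A)$, $(g,v',n)\mapsto g(v'+n)$, is a local isomorphism at $(1,v,0)$. For $v'$ close to $v$ we have $\rk(v'+n)=\rk v+\rk n$. Moreover, $N_i(A')\cap\operatorname{im}\varphi_i(v)=0$.
\end{Lemma}
\begin{proof}
The tangent space to $\Gamma v$ is $\bigoplus A_i'\cdot\operatorname{im}\varphi_i(v)$, a complement of $L(U)\oplus N$. Let $\pi$ be the projection of $L_i(A)$ onto $\operatorname{im}\varphi_i(v)$ which kills $Q_i$ and all terms involving $A'$. It kills $N_i(A')$. For $\xi\in A_i'^*$ we have $\partial_\xi(v'+n)=\partial_\xi n\in\ker\pi$. For $\xi\in U_i^*$ we have $\pi\partial_\xi(v'+n)=\pi\partial_\xi v'$, which is injective in $\xi$ when $v'$ is close to $v$. The rank formula follows.
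\end{proof}

A \textit{frame} is a sequence $v_1,\dots,v_s$ built as follows. Put $L^1=V$. Given $L^j$, choose $0\neq v_j\in L^j$. Let $U^j$ be its tuple of subspaces of the variables of $L^j$, and choose a slice $L^{j+1}\subset L^j$ at $v_j$, with group $\Gamma_j$. Put
$$W_j=U^1\oplus\dots\oplus U^j,\qquad t_j=\dim W_j,\qquad t_0=0.$$
We require $t_s=h$. Note that $v_j\in V(W_j)$. The components of $W_j$ and $t_j$ are denoted by $W_{j,i}$ and $t_{j,i}$.

\begin{Proposition}\label{charts}
Every frame determines a point $x\in\cT(h)$, and all points arise in this way. Near $x$ there are coordinates $(g_j,v_j',\eps_j)$ in which the map to $\P(V)$ is
\begin{equation}\label{chart}
v=g_1\cdots g_s\,(v_1'+\eps_1v_2'+\dots+\eps_1\cdots\eps_{s-1}v_s').
\end{equation}
Here $g_j\in\Gamma_j$ is close to $1$, $v_j'$ is close to $v_j$ in an affine hyperplane of $L^j(U^j)$ missing the origin, and $\eps_j$ is close to $0$. The boundary divisors through $x$ are the $E_{t_j}=\{\eps_j=0\}$ for $j<s$.
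\end{Proposition}
\begin{proof}
Follow a point through the blow-ups of $\P(V)$. By Lemma \ref{slice}, $\P(L^j)$ has a conical chart $g_j(v_j'+n)$ at $[v_j]$, with $n\in L^{j+1}$. By \eqref{newstrata} and induction, the strata in the resulting chart are labeled by $t_j+\rk n$. If $t_j<h$, the next center through our point is $\{n=0\}$. Blowing it up amounts to writing $n=\eps_jn'$, with $n'$ a local generator of the tautological bundle of $\P(L^{j+1})$. If $t_j=h$, then $\{n=0\}$ is $\cT(h)$. Finally, $g_{j+1}$ fixes $W_j$ pointwise, so it can be moved to the front.
\end{proof}

The map $v\mapsto U(v)=g_1\cdots g_sW_s$ is regular in these charts. So we have an equivariant morphism $\cT(h)\to\prod\Gr(h_i,A_i)$. On its fiber over $U$ the charts restrict to those of the space of complete tensors of rank $h$ formed with $A=U$. The fiber is therefore this space, which we denote by $\cT^0$.

We also record the behavior of the flattenings. Take all $g_j=1$ in \eqref{chart}. For $\xi\in(U_i^l)^*$ we have
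\begin{equation}\label{rows}
\partial_\xi v=\eps_1\cdots\eps_{l-1}(\partial_\xi v_l+\cdots),
\end{equation}
where the dots stand for terms vanishing at $x$. As $\xi$ runs through bases of the $(U_i^l)^*$, the vectors $\partial_\xi v_l$ are linearly independent, by the last assertion of Lemma \ref{slice}. Those with $l\leq j$ span a subspace $R_{j,i}\subset V_i(W_j)$ of dimension $t_{j,i}$.

Put $p=t_{j,i}$ and $\eta_{j,i}=\prod_{l<j}\eps_l^{\,p-t_{l,i}}$. View $\varphi_i(v)$ as an element of $A_i\otimes V_i(A)$. By \eqref{rows}, its tensors of minors satisfy, on the whole chart,
\begin{align}
\textstyle\bigwedge^p\varphi_i(v)&=\eta_{j,i}\,(\omega_{j,i}+\cdots),\label{minors}\\
\textstyle\bigwedge^{p+1}\varphi_i(v)&=\eps_1\cdots\eps_j\,\eta_{j,i}\,(\omega_{j,i}\wedge\varphi_i(v_{j+1})+\cdots)\qquad(j<s),\label{minors2}
\end{align}
where $\omega_{j,i}$ is a generator of $\bigwedge^pW_{j,i}\otimes\bigwedge^pR_{j,i}$.

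\begin{Remark}\label{spherical}
Let $h_i\geq2$ for all $i$. For $d=2$ the variety $\cT(h)$ is wonderful by \cite{CCM21}. For $d\geq3$ it is not spherical. Otherwise a Borel subgroup would have finitely many orbits on $Y_{(2,\dots,2)}$. Then a Borel subgroup of $PGL(2)^k$, of dimension $2k$, would have a dense orbit in $\P(\bigotimes S^{d_i}\C^2)$. But $\prod(d_i+1)-1>2k$.
\end{Remark}

\section{Divisors on $\cT(h)$}\label{sec3}
In this section $h_i\geq2$ for all $i$. For a function $f$ on $\cP_0$ we put $\bar f(r)=f(h)-f(r)$. If $h_i=c_i(h)$, then either $d_i=1$, or $k=1$ and $d=2$. In both cases $h^-=(h-e_i)^\circ$ is the largest element of $\cP\setminus\{h\}$.

\begin{Proposition}\label{pic}
Every class in $\Pic(\cT(h))$ is uniquely of the form $D(f,b)$ with $f(0)=0$, and with $f(h^-)=f(h)$ if $h$ is square. The Picard rank is $|\cP|+|I|-1$ if $h$ is square, and $|\cP|+|I|$ otherwise.
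\end{Proposition}
\begin{proof}
The variety $\cT(h)$ maps birationally onto the bundle over $\prod\Gr(h_i,A_i)$ with fibers $\P(V(U))$. So $H$, the $H_i$ and the exceptional divisors of this morphism form a basis of $\Pic(\cT(h))$. In $\P(V(U))$ the locus $\{\rk\varphi_i<h_i\}$ is swept out by a family of subspaces of codimension $c_i(h)$ parametrized by $\P^{h_i-1}$. It is thus irreducible, of codimension at least $c_i(h)-h_i+1$. If $c_i(h)=h_i$, it is the hypersurface $\{\det\varphi_i=0\}$, whose general point has rank $h^-$. Hence all the $E_r$ are exceptional, apart from $E_{h^-}$ when $h$ is square.
\end{proof}

From now on $f$ is normalized as in Proposition \ref{pic}.

\subsection{The nef cone of the fiber}
In this subsection $n_i=h_i$ for all $i$, so $\cT(h)=\cT^0$, and we write $D(f)$ for $D(f,b)$. Any divisor $E_r$ occurring in $D(f)$ with non-zero coefficient is exceptional over $\P(V)$. So the sections of $D(f)$ are the forms $F$ of degree $f(h)$ on $V$ with $\mult_{Y_r}F\geq\bar f(r)$ for all $r<h$. Such a section is non-zero at $x$ if and only if, in the chart \eqref{chart}, $F(v)$ is a unit times $\prod\eps_j^{\bar f(t_j)}$.

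\begin{Proposition}\label{nec}
If $D(f)$ is nef, then $f$ satisfies \eqref{N}.
\end{Proposition}
\begin{proof}
The inequalities define a closed cone and nef classes are limits of ample ones. So we may assume that $D(f)$ is base point free.

Let $r<r'$ in $\cP_0$. Choose $v$ of rank $r$ and a slice $N$ at $v$, with variables $A'$. If $r=0$, take $v=0$, $N=V$ and $A'=A$. By Lemma \ref{slice}, the ranks occurring in $N$ are the $t-r$ with $r\leq t\in\cP_0$. The locus $\{\rk\leq t-r\}\subset N$ is irreducible, being the image of a vector bundle over a product of Grassmannians.

Let $t\geq r$, let $w',w''\in N$ be general of ranks $r'-r$ and $t-r$, and put $u=r+\rk(w'+w'')$. Choose $w$ so that the non-zero terms of $v,\,w'+w'',\,w$ form a frame, with $w=0$ if $u=h$. Let $F$ be a section which does not vanish at the corresponding point. Then $F(v+\tau(w'+w'')+\tau^2w)$ has order exactly $\bar f(r)+\bar f(u)$ in $\tau$. So $F(x_0v+x_1w'+x_2w''+x_3w)$ contains a monomial $x^\alpha$ with
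\begin{equation}\label{order}
\alpha_1+\alpha_2+2\alpha_3=\bar f(r)+\bar f(u).
\end{equation}

First take $t=r$. Then $w''=0$, $\alpha_2=0$ and $u=r'$. The multiplicities of $F$ at $v$ and along $\langle v,w'\rangle$ give $\alpha_1+\alpha_3\geq\bar f(r)$ and $\alpha_3\geq\bar f(r')$. By \eqref{order} both are equalities, so $f(r')-f(r)=\alpha_1\geq0$. Thus $f$ is non-decreasing.

For arbitrary $t$, the tensors in $\langle v,w'\rangle$ and $\langle v,w''\rangle$ have ranks at most $r'$ and $t$. So $\alpha_2+\alpha_3\geq\bar f(r')$ and $\alpha_1+\alpha_3\geq\bar f(t)$, and \eqref{order} yields
$$f(r')+f(t)\geq f(r)+f(u).$$

It remains to show that $u\geq t'$ for $t'$ as in \eqref{N}. By semicontinuity it suffices to find, for each $i$, one pair $w',w''$ of ranks at most $r'-r$ and $t-r$ for which $u_i\geq t'_i$. Take $w''$ general in $N(A'')$, where $A''\subset A'$ has dimension $t-r$. If $t_i'=t_i$, take $w'=0$. Otherwise $r_i'=r_i+1$ and there is a variable $a\in A_i'\setminus A_i''$. We look for $w'$ whose only variable from $A_i'$ is $a$, with $\partial_aw'\notin\operatorname{im}\varphi_i(w'')$. Such a $w'$ gives $u_i=t_i+1$.

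Suppose that $d_i\geq2$, or that $t_l'>t_l$ for some $l\neq i$. Take for $w'$ a monomial divisible by $a^2$, respectively by $aa'$ with $a'\in A_l'\setminus A_l''$. Its other factors are chosen in $U(v)$ if $r\neq0$, and so that $\rk w'=\one$ if $r=0$. Then $\partial_aw'$ involves a variable absent from $w''$.

In the remaining case $d_i=1$ and $t'=t+e_i$, so $c_i(t)>t_i$. Take any $w'$ of rank $r'-r$ whose variable from $A_i'$ is $a$. The image of $\varphi_i(w'')$ is a general subspace of dimension $t_i-r_i$ in a space of dimension $c_i(t)-r_i$. So it misses the non-zero vector $\partial_aw'$.
\end{proof}

For the converse we examine the points fixed by the Borel subgroup $B\subset G$ which preserves the subspaces $\langle a_{i,1},\dots,a_{i,p}\rangle$.

\begin{Lemma}\label{fixed}
Let $v_1,\dots,v_s$ be a frame of a $B$-fixed point $x$. Then:
\begin{enumerate}
\item all $W_{j,i}$ and $R_{j,i}$ are $B$-stable, hence spanned by monomials;
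\item $t_j-t_{j-1}=e_{J_j}$, where $J_1=\{1,\dots,k\}$ and $|J_j|\leq2$ for $j\geq2$;
\item if $j\geq2$ and $J_j=\{i,i'\}$ with $i\neq i'$, then $R_{j,i}=W_{j,i'}\cdot\mon$ for a monomial $\mon$, and $t_{l,i}=t_{l,i'}$ for all $l\leq j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \eqref{minors}, the equivariant rational map $v\mapsto[\bigwedge^{t_{j,i}}\varphi_i(v)]$ is regular at $x$, with value $[\omega_{j,i}]$. This gives (1), because distinct monomials have distinct weights. Also $[v_1]$ is $B$-fixed, so $t_1=\one$.

Fix $j\geq2$ and abbreviate $W_{j-1},R_{j-1,i},t_{j-1}$ by $W,R_i,t$. The flattenings induce a $B$-equivariant map
$$\psi=(\psi_i):V\to\bigoplus_i(A_i/W_i)\otimes(V_i(A)/R_i).$$
Call a variable \textit{new} if it is not in $W$. Grading by the degree in the new variables shows that $\ker\psi=V(W)+\sum A_i\cdot R_i$. Moreover $\psi_i(v_j)$ has rank $t_{j,i}-t_i$.

Consider the equivariant rational map
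$$v\mapsto\Big[\Big(\textstyle\bigwedge^{t_i+1}\varphi_i(v)\otimes\bigotimes_{l\neq i}\bigwedge^{t_l}\varphi_l(v)\Big)_{1\leq i\leq k}\Big].$$
By \eqref{minors} and \eqref{minors2}, the same monomial in the $\eps_l$ factors out of all its components. The map is therefore regular at $x$, and its value there is obtained by multiplying $\psi(v_j)$ by the $B$-eigenvector $\bigotimes_l\omega_{j-1,l}$. This multiplication is injective. So the class of $v_j$ in $V/\ker\psi$ is a $B$-eigenvector. Up to a scalar it is the class of a monomial $w\notin\ker\psi$, and replacing one factor $a_{i,p}$ of $w$ by $a_{i,q}$, with $q<p$, gives a monomial in $\ker\psi$.

The monomials in $\ker\psi$ have degree at most one in the new variables, so $w$ has degree one or two in them. No $a_{i,p}$ with $p>t_i+1$ divides $w$, since replacing it by $a_{i,t_i+1}$ would give a monomial outside $\ker\psi$. Each $\psi_i(w)$ thus has rank at most one, and (2) follows.

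In case (3) we have $w=a_{i,t_i+1}a_{i',t_{i'}+1}\mon$. Replacing either new variable by old ones gives $W_{i'}\mon\subset R_i$ and $W_i\mon\subset R_{i'}$. By dimensions, both inclusions are equalities. Adding the image of $\psi_i(w)$ gives $R_{j,i}=W_{j,i'}\mon$. For $1\leq l\leq j$ we get $R_{l,i}\subset R_{j,i}\cap V_i(W_l)\subset W_{l,i'}\mon$. So $t_{l,i}\leq t_{l,i'}$, and equality holds by symmetry.
\end{proof}

For a chain $t_1<\dots<t_s$ as in Lemma \ref{fixed} and $r\in\cP$ put
$$\theta_j(r)=\min_{i\in J_j}\,(r\wedge t_j)_i,\qquad p_j=\theta_j(h).$$
Thus $\theta_1=1$ and $p_j=t_{j,i}$ for all $i\in J_j$. Since $c_i(u)\geq u_{i'}$ for every positive vector $u$ and $i\neq i'$, we have
\begin{equation}\label{diag}
\min\big((r\wedge t)_i,(r\wedge t)_{i'}\big)=\min(r_i,r_{i'},t_i,t_{i'})\qquad(i\neq i').
\end{equation}

\begin{Lemma}\label{greedy}
If $f$ satisfies \eqref{N}, there are integers $\beta_j\geq0$ such that $\sum_j\beta_j\theta_j\leq f$ on $\cP$, with equality at $t_1,\dots,t_s$.
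\end{Lemma}
\begin{proof}
Put $\delta_j=f(t_j)-f(t_{j-1})$. Taking $t'=t$ in \eqref{N} and using Lemma \ref{poset}, we see that $f$ is non-decreasing.

\textit{Step 1.} Let $z,z+e_J\in\cP_0$. Let $j_1<\dots<j_m$ be such that the $J_{j_\nu}$ are disjoint subsets of $J$ and $z\leq t_{j_1-1}$. We claim that
\begin{equation}\label{star}
f(z+e_J)-f(z)\geq\delta_{j_1}+\dots+\delta_{j_m}.
\end{equation}
Put $u_0=t_{j_1-1}$ and $u_\nu=u_{\nu-1}+e_{J_{j_\nu}}$. Then $u_1=t_{j_1}$ and $u_\nu\leq t_{j_\nu}$. If $m\geq2$ then $j_1\geq2$, and $u_2,\dots,u_m$ are admissible by Lemma \ref{poset}. Since $u_{\nu-1}\leq t_{j_\nu-1}$, \eqref{N} gives $\delta_{j_\nu}\leq f(u_\nu)-f(u_{\nu-1})$. It also gives $f(u_m)-f(u_0)\leq f(z+e_J)-f(z)$, and \eqref{star} follows.

\textit{Step 2.} For $j\geq2$ let $j^-$ be the largest $l<j$ with $J_l\cap J_j\neq\emptyset$. By Lemma \ref{fixed}(3), $J_j\subset J_{j^-}$. Hence, for fixed $i$, the indices $j$ with $i\in J_j$ form a sequence in which the predecessor of $j$ is $j^-$. Define
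$$\beta_j=\delta_j-\sum_{l^-=j}\delta_l.$$
The sets $J_l$ with $l^-=j$ are disjoint subsets of $J_j$. So $\beta_j\geq0$, by \eqref{star} with $z=t_{j-1}$ and $J=J_j$. With the convention $\theta_{1^-}=0$ we have
\begin{equation}\label{abel}
\sum_j\beta_j\theta_j=\sum_j\delta_j(\theta_j-\theta_{j^-}).
\end{equation}
For $i\in J_j$ we have $\theta_j(t_l)=t_{\min(j,l),i}$. So $(\theta_j-\theta_{j^-})(t_l)$ is $1$ for $j\leq l$ and $0$ otherwise. This proves the equality at $t_l$.

\textit{Step 3.} Fix $r\in\cP$. Let $\Omega$ be the set of pairs of integers $(j,q)$ with $\theta_{j^-}(r)<q\leq\theta_j(r)$. As $\theta_{j^-}\leq\theta_j$, the value of \eqref{abel} at $r$ is $\sum_{(j,q)\in\Omega}\delta_j$. For the same reason, distinct pairs $(j,q)$ and $(j',q)$ in $\Omega$ satisfy $J_j\cap J_{j'}=\emptyset$.

Put $y_0=0$ and $y_j=r\wedge t_j$, so that $y_1=\one$ and $y_s=r$. Suppose that $(j,q)\in\Omega$ with $j\geq2$ and $|J_j|=2$. By \eqref{diag} we have $q=p_j$, and the two coordinates indexed by $J_j$ equal $q-1$ in $y_{j-1}$ and $q$ in $y_j$. In this case we insert the admissible vector $y_{j-1}+e_{J_j}$ immediately after $y_{j-1}$. By Lemma \ref{poset} we refine the remaining steps, and obtain a chain from $0$ to $r$ in $\cP_0$ with steps at most $\one$.

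For each $(j,q)\in\Omega$ there is now a single step $z<z+e_J$ of this chain at which all coordinates in $J_j$ pass from $q-1$ to $q$. We assign $(j,q)$ to this step. The chain contains $y_j$, whose coordinates in $J_j$ are at least $q$. So $z+e_J\leq y_j\leq t_j$, and therefore $z\leq t_{j-1}$. The pairs assigned to one step have disjoint sets $J_j\subset J$, because a common coordinate would force a common $q$. Summing \eqref{star} over all steps gives $\sum_{(j,q)\in\Omega}\delta_j\leq f(r)$.
\end{proof}

\begin{Proposition}\label{suff}
If $f$ satisfies \eqref{N}, then $D(f)$ is base point free on $\cT^0$.
\end{Proposition}
\begin{proof}
The base locus is closed and $G$-stable. By Borel's fixed point theorem it suffices to find a section which is non-zero at a given $B$-fixed point $x$.

For each $j$ choose $i\in J_j$. Let $\Delta_j$ be the $p_j\times p_j$ minor of $\varphi_i$ whose rows and columns are indexed by the monomials spanning $W_{j,i}$ and $R_{j,i}$. By \eqref{minors}, near $x$ it is a unit times $\prod_l\eps_l^{\,p_j-\theta_j(t_l)}$.

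We claim that at a tensor $v$ of rank $r$ the matrix of $\Delta_j$ has rank at most $\theta_j(r)$. This is clear for $j=1$. The matrix depends only on the tensor obtained from $v$ by setting the variables outside $W_j$ to zero. That tensor has rank at most $r\wedge t_j$, which settles the case $|J_j|=1$. Let $j\geq2$ and $J_j=\{i,i'\}$. By Lemma \ref{fixed}(3), up to rescaling columns the matrix is a submatrix of that of the bilinear form $(\xi,\xi')\mapsto\partial_\xi\partial_{\xi'}\partial_\mon v$ on $A_i^*\times A_{i'}^*$. Here $\partial_\mon$ is the derivative corresponding to the monomial $\mon$. So its rank is at most $\min(r_i,r_{i'},p_j)$, which is $\theta_j(r)$ by \eqref{diag}.

A determinant vanishes at a matrix to order at least the corank. Hence $\mult_{Y_r}\Delta_j\geq p_j-\theta_j(r)$. By Lemma \ref{greedy}, the form $F=\prod\Delta_j^{\beta_j}$ has degree $f(h)$ and multiplicity at least $\bar f(r)$ along each $Y_r$. Near $x$ it is a unit times $\prod_l\eps_l^{\bar f(t_l)}$, as required.
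\end{proof}

\subsection{The nef cone of $\cT(h)$}
Now let $n_i\geq h_i$ be arbitrary. Let $\cT^0$ be the fiber over $U$, where $U_i=\langle a_{i,1},\dots,a_{i,h_i}\rangle$. Fix $i$ and put $z=a_{i,h_i}$. For $\nu\geq0$ define a vector $h^{i,\nu}$ as follows. Its $i$-th coordinate is $h_i-1$ if $\nu=0$, and $h_i$ otherwise. For $l\neq i$, its $l$-th coordinate is the minimum of $h_l$ and the number of monomials in $V_l(U)$ of degree at most $\nu$ in $z$. In particular $h^{i,0}=(h-e_i)^\circ$. The next proof shows that these vectors are admissible. Set
\begin{equation}\label{mu}
\mu_i(f)=\kappa\sum_{\nu=0}^{d_i-1}\bar f(h^{i,\nu}),\qquad
\kappa=\begin{cases}2&\text{if }k=1\text{ and }\min(d,h_1)=2,\\1&\text{otherwise.}\end{cases}
\end{equation}
Let $\gamma(\tau)\in\prod GL(U_l)$ be the substitution $z\mapsto\tau z$.

\begin{Lemma}\label{arc}
For general $v\in V(U)$, the pull-back of the divisor $\sum\bar f(r)E_r$ to the arc $\gamma(\tau)v$ in $\cT^0$ has order $\mu_i(f)$ at $\tau=0$.
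\end{Lemma}
\begin{proof}
Let $r(\nu)_l$ be the number of elementary divisors of $\varphi_l(\gamma(\tau)v)$ of order at most $\nu$ in $\tau$. Use the chart at the limit point of the arc. By \eqref{rows}, each $r(\nu)$ is one of the $t_j$, and for $j<s$ the number of $\nu\geq0$ with $r(\nu)=t_j$ is the order of $\eps_j$. So the required order is $\sum_{\nu\geq0}\bar f(r(\nu))$.

For $l\neq i$, the substitution only rescales the columns of $\varphi_l(v)$. So $r(\nu)_l$ is the rank of the columns of degree at most $\nu$ in $z$. This equals $h_l^{i,\nu}$: the matrix is general if $d_l=1$, and the columns of degree zero already have rank $h_l$ if $d_l\geq2$.

For $l=i$ write $v=u_0+zu_1+z^2u_2+\cdots$, with the $u_j$ free of $z$. The first $h_i-1$ rows of $\varphi_i(\gamma(\tau)v)$ are independent at $\tau=0$. The last row is $\tau u_1+2\tau^2zu_2+\cdots$. If $c_i(h-e_i)\geq h_i$, the general element $u_1$ is independent of the derivatives of $u_0$, so the last elementary divisor is $\tau$. The inequality $c_i(h-e_i)\geq h_i$ fails exactly when $\kappa=2$. In that case $u_1=\partial_\xi u_0$ for some $\xi$ vanishing on $z$. Subtracting $\tau$ times the row $\xi$ from the last row leaves $\tau^2z(2u_2-\partial_\xi u_1)+\cdots$, so the last elementary divisor is $\tau^2$. In both cases we obtain \eqref{mu}.
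\end{proof}

\begin{thm}\label{nef}
On $\cT(h)$ the following are equivalent:
\begin{enumerate}
\item $D(f,b)$ is base point free;
\item $D(f,b)$ is nef;
\item $f$ satisfies \eqref{N}, and $b_i+\mu_i(f)\geq0$ for all $i\in I$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). The restriction of $D(f,b)$ to $\cT^0$ is $D(f)$. By Propositions \ref{nec} and \ref{suff} we may therefore assume that \eqref{N} holds and that $D(f)$ is base point free.

Let $\pi:A\to U$ be the coordinate projection. Let $Z_i\subset\cT(h)$ be the divisor, of class $H_i$, where $\pi$ is not injective on the $i$-th tautological subspace. Outside the $Z_i$ the projection trivializes the fibration with fiber $\cT^0$. So for every section $F$ of $D(f)$ the form $F\circ\pi$ is a section of $D(f,0)$.

For $i\in I$ and $\sigma\in\C^2\setminus\{0\}$, let $\iota_\sigma:U\to A$ send $z$ to $\sigma_0z+\sigma_1a_{i,h_i+1}$ and fix the other variables. It induces a map $\cT^0\to\cT(h)$, and $\pi\iota_\sigma=\gamma(\sigma_0)$. For general $v$ the arc $\iota_{(\tau,1)}v$ is transversal to $Z_i$. Translates of such arcs by the stabilizer of $\ker\pi$ pass through a general point of $Z_i$, and this stabilizer preserves the space of forms $F\circ\pi$. By Lemma \ref{arc}, each $F\circ\pi$ vanishes along $Z_i$ to order at least $\mu_i(f)$.

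Thus every section of $D(f)$ extends to a section of $D(f,0)-\sum\mu_i(f)H_i$. This class has no base points on $\cT^0$, hence none on $G\cdot\cT^0=\cT(h)$. As the $H_i$ are base point free, (3) implies (1).

Finally, assume (2). Let $x_0\in\cT^0$ be the limit of the arc in Lemma \ref{arc}. Choose a section $F$ of $D(f)$ which is non-zero at $x_0$ and is an eigenvector for $\gamma$. By Lemma \ref{arc}, $F\circ\gamma(\tau)=\tau^{\mu_i(f)}F$. Since $\gamma$ fixes $x_0$, the points $\iota_\sigma x_0$ form a curve $C$ which maps isomorphically onto a line in $\Gr(h_i,A_i)$, and to points in the other Grassmannians. From $F\circ\pi\circ\iota_\sigma=\sigma_0^{\mu_i(f)}F$ we get $D(f,0)\cdot C=\mu_i(f)$. Hence $b_i+\mu_i(f)=D(f,b)\cdot C\geq0$.
\end{proof}

\begin{Remark}\label{examples}
For matrices and for symmetric tensors $\cP$ is the chain $\{1,\dots,h\}$, and \eqref{N} says that $f$ is concave and non-decreasing. Let $D_p=D(\min(\,\cdot\,,p),0)$ be the class of the $p\times p$ minors.
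\begin{itemize}
\item[-] For $d=2$ we have $f(h-1)=f(h)$, so $\mu_i(f)=0$. The nef cone is generated by $D_1,\dots,D_{h-1}$ and the $H_i$, in agreement with \cite{CCM21}.
\item[-] For $k=1$, $d\geq3$ and $h<n_1$, it is generated by $D_1,\dots,D_{h-1}$, $D_h-\kappa H_1$ and $H_1$.
\end{itemize}
In general the nef cone is not simplicial. For $2\times2\times2$ tensors, $\cT^0$ is the blow-up of $\P^7$ along $(\P^1)^3$ and then along three copies of $\P^1\times\P^3$, with exceptional divisors $E_0$ and $E_1,E_2,E_3$. The class $aH-\sum m_iE_i$ is nef if and only if $a\geq2m_0$, $m_0\geq m_i+m_j$ and $m_i\geq0$ for all distinct $i,j\in\{1,2,3\}$.

A general pencil of square matrices is diagonalizable, so $Y_{(2,h,h)}=\Sec_h(\P^1\times\P^n\times\P^m)$ for $2\leq h\leq\min(n,m)+1$. We thus obtain resolutions of these secant varieties with normal crossing boundary, together with their nef cones.
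\end{Remark}

\subsection{The effective cone}
We will use a theorem of G. Kempf \cite[Section 3]{Ke78}: if $0$ lies in the closure of the orbit of a non-zero vector in a representation of a semisimple group, then the stabilizer of that vector is contained in a proper parabolic subgroup.

\begin{Lemma}\label{bound}
Let $A=U$ and $h_i=c_i(h)$. For $r\in\cP\setminus\{h\}$, every non-zero form $F$ of degree $e$ on $V$ satisfies $\mult_{Y_r}F\leq e(h_i-r_i)/h_i$.
\end{Lemma}
\begin{proof}
Suppose first that $k=1$ and $d=2$. Restrict $F$ to the quadrics which are diagonal in a general basis. Each monomial of the restriction has degree at least $\mult_{Y_r}F$ in every set of $h_1-r_1$ diagonal entries. Averaging over these sets gives the bound.

Otherwise $d_i=1$ and $V=U_i\otimes V_i(U)$, with $\dim V_i(U)=h_i$. Let $R\subset V_i(U)$ be the image of the $i$-th flattening of a tensor of rank $r$. Then $\P(U_i\otimes R)\subset Y_r$. Let $\lambda$ be the one-parameter subgroup of $SL(V_i(U))$ with weight $r_i-h_i$ on $R$ and weight $r_i$ on a complement. A monomial of degree $e$, with degree $m$ in the coordinates vanishing on $U_i\otimes R$, has weight $e(h_i-r_i)-h_im$.

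Let $\Lambda$ be the space of forms of degree $e$ with multiplicity greater than $e(h_i-r_i)/h_i$ along $Y_r$, and suppose $\Lambda\neq0$. It is contained in the sum of the negative weight spaces of $\lambda$. So a generator of $\bigwedge^{\dim\Lambda}\Lambda$ has $0$ in the closure of its $SL(V_i(U))$-orbit. This generator is fixed by $\prod_{l\neq i}SL(U_l)$, which preserves $\Lambda$ and has no non-trivial characters. But that group acts irreducibly on $V_i(U)$, contradicting Kempf's theorem.
\end{proof}

\begin{thm}\label{eff}
The cone $\Eff(\cT(h))$ is generated by the $E_r$ and the $H_i$ if and only if $h$ is square.
\end{thm}
\begin{proof}
There are $|\cP|+|I|-1$ of these classes. If $h$ is not square they do not span $\Pic(\cT(h))_{\mathbb Q}$, by Proposition \ref{pic}.

Let $h_i=c_i(h)$. By \eqref{minors}, the determinant of $\varphi_i$ gives $h_iH\sim\sum(h_i-r_i)E_r$ on $\cT^0$. Hence the $E_r$ form a basis of $\Pic(\cT^0)_{\mathbb Q}$, and together with the $H_l$ they form a basis of $\Pic(\cT(h))_{\mathbb Q}$. Write the class of an effective divisor as
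$$D(f,b)=\sum\alpha_rE_r+\sum_{l\in I}\alpha'_lH_l.$$
Restricting to a general fiber shows that $D(f)$ has a non-zero section $F$, and that $\alpha_r=f(h)(h_i-r_i)/h_i-\bar f(r)$. Since $\bar f(r)\leq\mult_{Y_r}F$, Lemma \ref{bound} gives $\alpha_r\geq0$.

For $l\in I$ embed $U_l\otimes\mathcal O_{\P^1}(-1)$ as a subbundle of $A_l\otimes\mathcal O_{\P^1}$, which is possible because $h_l<n_l$. Any $v\in V(U)$ of rank $h$ then traces a complete curve in $\cT(h)$ disjoint from the boundary. It has positive degree on $H_l$ and degree zero on the other $H_{l'}$. As $v$ varies, the $G$-translates of these curves cover the open stratum. Therefore $\alpha'_l\geq0$.
\end{proof}

\begin{Remark}\label{wild}
If $h$ is not square, adding the nef classes and the minors of the flattenings is not enough in general. Take $V=\C^n\otimes\C^n\otimes\C^n$ and $h=(n,n,n)$. The inequality $f(h)\leq nf(\one)$ holds for the boundary divisors, and for nef classes by \eqref{N}. It also holds for strict transforms of hypersurfaces of degree at most $n$, for which $f(\one)\geq1$ because the Segre variety spans $\P(V)$.

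Let $n$ be large and $e=\lfloor(n^3-1)/63\rfloor$. For $1\leq j\leq e$ we have $\dim S^jV\geq64\dim S^{j-1}V$. The $n$-th powers of the tensors of rank $\one$ span a space of dimension $\binom{2n-1}{n}^3<64^n$. Counting conditions, we find a non-zero form $F$ of degree $e$ whose $n$-th derivative in the direction of every such tensor is identically zero. Then $F$ has multiplicity at least $e-n+1$ along the Segre variety. Its strict transform has $f(h)/f(\one)\geq e/(n-1)$, which exceeds $n$ for large $n$.
\end{Remark}

\end{document}
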